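# Global stability of Keller–Segel invasion fronts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Keller–Segel system with logarithmic sensitivity and a non-diffusing chemical. Its travelling fronts, which invade a cell-free region, were known to be stable under small perturbations of zero mass. We prove that they are globally stable, with no restriction on the amplitude of the front or on the size or mass of the perturbation. Localized perturbations converge at an algebraic rate to an explicit translate. The proof rests on a new translation-invariant Lyapunov functional and a pair of exact exponential identities.

## 1. Introduction

The Keller–Segel model [8] with logarithmic sensitivity and linear consumption is

$$N_t=\Big(DN_x-\chi N\frac{W_x}{W}\Big)_x,\qquad W_t=\beta W_{xx}+(\gamma-lN)W, \tag{1.1}$$

where $D,\chi,l>0$ and $\beta,\gamma\ge0$. It has travelling fronts along which the cell density $N$ decreases from a positive constant to zero. The basic question is whether these fronts describe the long-time behaviour of general solutions.

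### Previous results

For $\beta>0$, Meyries [13] proved that certain fronts are Lyapunov unstable in a weighted space that excludes their translates. Most stability results concern $\beta=0$, the case used to model angiogenesis.

- Li and Wang [11] proved stability of waves joining two positive densities, under small perturbations of zero mass.
- Jin, Li and Wang [6] proved stability of the fronts with vacuum end state. Their perturbations have zero mass and are small in an exponentially weighted Sobolev norm.
- Li, Li and Wang [10] extended this to small $\beta>0$. Peng and Wang [14] allowed large jumps, still with zero mass and smallness in an integral norm.
- Choi, Kang, Kwon and Vasseur [1, 2] obtained contraction up to a shift, and global existence, for large perturbations. They require a wave of small amplitude that stays away from vacuum. The same method has recently given asymptotic stability of Navier–Stokes shocks under large perturbations [15].

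See [9] for a recent account. Stability with both large amplitude and large data is classical for scalar viscous shocks [3], where a maximum principle is available. To my knowledge, no such result was known for (1.1).

We prove it for $\beta=0$, for all $D,\chi,l,\gamma$ and all wave speeds. We do not treat $\beta>0$ or the nonlinear cell diffusion allowed in [13].

### Normalization

Let $\beta=0$ and fix a speed $c_0>0$. Put $c_1=c_0+\chi\gamma/c_0$ and $s=c_0/c_1$, and write

$$N=\frac{c_0c_1}{\chi l}\,u,\qquad W=\exp\Big(-\frac{\gamma}{c_0}(x-c_0t)-\frac D\chi h\Big).$$

In the variables $(c_1x/D,\ c_1^2t/D)$, the system becomes

$$u_t=\big(u_x+uh_x+(1-s)u\big)_x,\qquad h_t=su. \tag{1.2}$$

We allow any $s>0$ and set $v=e^{-h}$. The front is $(u,v,h)=(U,V,H)(x-st)$, where

$$U(\xi)=\frac1{1+e^{\xi}},\qquad V=1-U,\qquad H=-\log V .$$

Thus $U'=-UV$ and $H'=-U$. For $\gamma>0$ this is a front in $N$ and a pulse in $W$, as in [13].

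Call the data **admissible** if $u_0\ge0$, $h_0\in H^1_{\rm loc}$, and

$$u_0-U\in L^2(\mathbb R),\qquad h_0'+U\in L^2(\mathbb R),\qquad \int_0^\infty(xu_0+h_0^2)\,dx<\infty .$$

In particular, $u_0$ may be discontinuous and may vanish on a half-line. A **solution** on $[0,T]$ has

$$u-U\in Y_T:=C([0,T];L^2)\cap L^2(0,T;H^1),\qquad h=h_0+s\int_0^tu\,d\tau,$$

and satisfies (1.2) in distributions.

### Results

Let $\Phi(a|b)=a\log(a/b)-a+b\ge0$, with $\Phi(0|0)=0$. Define

$$M=\int_x^\infty u\,dy,\qquad A=1-e^{-M},\qquad z=h_x+1-v,\qquad G=u_x+uv,$$

and

$$\mathcal E=\int_{\mathbb R}\Big[\Phi(u|A)+\Phi(v|e^{-M})+\frac{z^2}{2s}\Big]dx,\qquad 
\mathcal D=\int_{\mathbb R}\Big[\frac{G^2}{u}+su\,\Phi(v|e^{-M})\Big]dx .$$

On $\{u=0\}$, where $G=0$ a.e., we set $G^2/u=0$. The functional $\mathcal E$ vanishes exactly on translates of the front.

**Theorem 1 (global stability).** *Let $s>0$ and let the data be admissible.*

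*(a) There is a unique global solution. It satisfies $u\ge0$, $\mathcal E(0)<\infty$, and*

$$\mathcal E(t)+\int_0^t\mathcal D\,d\tau=\mathcal E(0). \tag{1.3}$$

*(b) There is a $C^1$ function $X$ with $X'(t)\to s$ and $X(t)-st=o(\sqrt t)$ such that*

$$\|u(t)-U(\cdot-X(t))\|_\infty+\|v(t)-V(\cdot-X(t))\|_{H^1}\to0\qquad(t\to\infty).$$

*If $u_0-U$ and $h_0'+U$ lie in $H^1$, then also $\|h_x(t)+U(\cdot-X(t))\|_\infty\to0$.*

*(c) There are $\delta_0,C_0>0$, depending only on $s$, such that $\mathcal E(0)\le\delta_0$ implies, for all $t\ge0$,*

$$\|u-U(\cdot-X)\|_{L^1+L^2}+\|h_x+U(\cdot-X)\|_2+\|v-V(\cdot-X)\|_{H^1}\le C_0\sqrt{\mathcal E(0)} .$$

Call admissible data **localized** if the following hold:

- $u_0-U$ and $h_0'+U$ lie in $H^1$;
- $\int_0^\infty e^{\kappa x}(u_0+|h_0'|^2)\,dx<\infty$ for some $\kappa>0$;
- $M(\cdot,0)-H-\mu_1$ and $h_0-H-\mu_2$ lie in $L^2(-\infty,0)$ for some constants $\mu_1,\mu_2$.

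This includes every compactly supported $H^1$ perturbation of $(U,H')$ with $u_0\ge0$ and $h_0(+\infty)=0$. In that case $\mu_1=\int(u_0-U)$ and $\mu_2=-\int(h_0'+U)$. The zero-mass condition of earlier work is $\mu_1=\mu_2$. We do not assume it.

**Theorem 2 (phase and rate).** *For localized data, put*

$$\lambda_\pm=\frac{s\pm\sqrt{s^2+4s}}2,\qquad x_0=\frac{\mu_2+\lambda_+\mu_1}{1+\lambda_+}.$$

*Then, as $t\to\infty$,*

$$\|u-U(\cdot-X)\|_2+\|h_x+U(\cdot-X)\|_2=O(t^{-1/4}),\qquad X(t)=st+x_0+O(t^{-1/16}).$$

*In particular, $(u,v,h_x)-(U,V,H')(\cdot-st-x_0)\to0$ in $L^2\cap L^\infty$.*

The entropy $u\log u+h_x^2/(2s)$ is classical. The relative entropy method [1] compares the solution with a shifted wave. We instead compare $u$ and $h_x$ with the values the wave takes at the same mass $M$ and the same chemical level $v$, respectively. This gives (1.3) without a shift or a weight.

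The formula for $x_0$ is the one predicted by Liu's decomposition of the excess mass [12]. Section 5 also uses a cross term of Kawashima type [7] and a transversal weight in the spirit of Goodman [4].

## 2. The Lyapunov identity

### Local solutions

Put $\nu=u-U(x-st)$ and $w=h_x+U(x-st)$. With $U,V$ evaluated at $x-st$, system (1.2) reads

$$\nu_t=\nu_{xx}+\big((U+\nu)w+(V-s)\nu\big)_x,\qquad w_t=s\nu_x . \tag{2.1}$$

For $T\le1$,

$$\|w\|_{L^\infty L^2}\le\|w(0)\|_2+sT^{1/2}\|\nu\|_{Y_T},\qquad \|\nu\|_{L^2L^\infty}\le T^{1/4}\|\nu\|_{Y_T}.$$

So the map $\nu\mapsto(U+\nu)w+(V-s)\nu$, from a ball of $Y_T$ into $L^2L^2$, has size and Lipschitz constant $O(T^{1/4})$. The energy estimate for the heat equation and the contraction principle give a unique local solution. It continues while $\|\nu\|_2+\|w\|_2$ stays bounded.

The same argument works one derivative higher, and then

$$\tfrac d{dt}\|(\nu,w)\|_{H^1}^2\le C(1+\|\nu\|_{H^1}^2)\|(\nu,w)\|_{H^1}^2 .$$

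Hence $H^1$ regularity persists on the whole interval of existence.

Set $q=h_x+1-s$ and $J=u_x+qu$, so that $u_t=J_x$. Since $q\in L^\infty(0,T;L^2+L^\infty)$, testing with the negative part of $u$ gives $u\ge0$. Therefore $v\le v(\cdot,0)$.

For test functions $\zeta$ we have $\frac d{dt}\int\zeta u=\int u(\zeta''-q\zeta')$. First take a standard cutoff $\zeta_R$, equal to $1$ on $[0,R]$ and supported in $[-1,2R]$. Then take $(1+x)\zeta_R$. Since $u$ and $h_x$ are bounded in $L^2(-1,\infty)$, letting $R\to\infty$ gives

$$\sup_{t\le T}\int_0^\infty(1+x)u\,dx<\infty .$$

Since $J\in L^2((0,\infty)\times(0,T))$, the same cutoffs give $M_t=-J$. Also, on $[0,T]$, $h$ is bounded in $H^1(0,\infty)$, and both $h$ and $M$ equal $|x|+O(1+|x|^{1/2})$ for $x<0$.

### Proof of (1.3)

The substitution $m=M(x)$ gives

$$\int f(M)\,u\,dx=\int_0^\infty f(m)\,dm . \tag{2.2}$$

In particular, $-\int u\log A\,dx=\pi^2/6$ at all times. Thus

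$$\mathcal E=\frac{\pi^2}6+\int\Big[\Phi(u|1)+v(M-h-1)+\frac{z^2}{2s}\Big]dx . \tag{2.3}$$

This integral is finite. We have $z\in L^2$. On $x<0$, $\Phi(u|1)\le(u-1)^2$ and $v$ decays exponentially. On $x>0$,

$$u|\log u|\le u^2+xu+e^{-x},\qquad 1+v(M-h-1)=O(M+h^2).$$

The equations give

$$z_t=sG,\qquad J=G+u(z-s),\qquad A_x=-ue^{-M}. \tag{2.4}$$

To handle the vacuum, let $B_\delta(u)=\Phi(u+\delta|1+\delta)$ with $\delta>0$. By the chain rule,

$$\begin{aligned}
B_\delta(u)_t&=(JB_\delta'(u))_x-\frac{Ju_x}{u+\delta},\\
\big(v(M-h-1)\big)_t&=-vJ-suv(M-h),\\
\big(z^2/2s\big)_t&=zG .
\end{aligned}$$

With $\vartheta=\delta/(u+\delta)$, we have the algebraic identities

$$-J\Big(\frac{u_x}{u+\delta}+v\Big)+zG=-\frac{G^2}{u+\delta}+sG+\vartheta\big[(z-s-v)u_x-uv^2\big],$$

$$G-uv(M-h)=(u-A)_x-u\Phi(v|e^{-M}).$$

Put $\ell=\delta\log(1+u/\delta)$, so that $\ell_x=\vartheta u_x$ and $0\le\ell\le u$. Adding the three equations yields

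$$\partial_t\Big[B_\delta(u)+v(M-h-1)+\frac{z^2}{2s}\Big]=\partial_xF_\delta-\frac{G^2}{u+\delta}-su\Phi(v|e^{-M})+R_\delta, \tag{2.5}$$

where

$$F_\delta=JB_\delta'(u)+s(u-A)-(s+v)\ell,\qquad R_\delta=\vartheta(zu_x-uv^2)+\ell v_x .$$

On $x>0$, $F_\delta$ lies in $L^1+L^2$ in space-time. On $x<0$, so does $F_\delta+s\delta\log(1+1/\delta)$. Integrating (2.5) against expanding cutoffs therefore leaves only the boundary contribution $st\delta\log(1+1/\delta)$.

Now let $\delta\to0$. The boundary contribution vanishes. We have $R_\delta\to0$ a.e., with the integrable bound $|zu_x|+uv^2+u|v_x|$. The term $G^2/(u+\delta)$ converges monotonically. On the left side, dominated convergence applies to $B_\delta(u(t))-B_\delta(u_0)$, because

$$B_\delta(u)\le(u-1)^2,\qquad |B_\delta(u)-B_\delta(0)|\le u+u|\log u| .$$

By (2.3), this proves (1.3) on the interval of existence.

## 3. Global bounds

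In this section constants depend only on $s$ and an upper bound for $\mathcal E(0)$. The inequality $(\sqrt a-\sqrt b)^2\le\Phi=\Phi(a|b)$ gives

$$a\le2b+2\Phi,\quad b\le2a+2\Phi,\quad |a-b|\le\Phi+2\sqrt{b\Phi},\quad (a-b)^2\le2(a+b)\Phi . \tag{3.1}$$

### Global existence

The set $\{v>4\}$ has measure at most $\mathcal E(0)$, and on it $(\log v)_x=1-v-z\le|z|$. Hence $v\le C$.

It follows that $q=z+v-s$ is bounded in $L^2+L^\infty$. By (3.1), $u$ is bounded in $L^1+L^\infty$. Duhamel's formula for $u_t=u_{xx}+(qu)_x$ gives, for $0<t-t_0\le1$,

$$\|u(t)\|_\infty\le C(t-t_0)^{-1/2}+C\int_{t_0}^t(t-\tau)^{-3/4}\|u(\tau)\|_\infty\,d\tau .$$

The singular Gronwall inequality [5, Lemma 7.1.1] yields

$$\|u(t)\|_\infty\le C\max(1,t^{-1/2}). \tag{3.2}$$

With this bound, the $L^2$ estimate for (2.1) is linear away from $t=0$, so the solution is global. This proves Theorem 1(a).

Duhamel's formula and (3.2) also show that $u$ is uniformly continuous on $\mathbb R\times[1,\infty)$.

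### The position of the front

Fix a smooth nondecreasing function $g$ with $g=0$ on $[0,\frac14]$ and $g=1$ on $[\frac34,\infty)$. Define $X(t)$ by

$$X(t)=y+\int\big[g(V(x-y))-g(v(x,t))\big]dx . \tag{3.3}$$

The right side does not depend on $y$.

**From now on $\xi=x-X(t)$, and $U,V,H$ are evaluated at $\xi$ unless another argument is shown.** Put

$$n=u-U,\qquad b=h-H,\qquad \varphi=M-H .$$

**Lemma 3.** *For $t\ge1$,*

$$\|n\|_2\le C,\qquad |X'-s|\le C\min(1,\sqrt{\mathcal D}),$$

$$|b|+|\varphi|\le C(1+|\xi|^{1/2})\qquad(\xi\le0). \tag{3.4}$$

*Proof.* Choose $x_1$ with $M(x_1)=\log2$. For $x<x_1$ we have $A\ge\frac12$, so $u\ge\frac14-\Phi(u|A)$. Thus $M(x)\ge(x_1-x)/4-C$. Together with (3.1), this gives

$$\int_{-\infty}^{x_1}(e^{-M}+v)\,dx+\int_{x_1}^\infty\big(A+(1-v)^2\big)dx\le C. \tag{3.5}$$

Since $g(v)\le4v$ and $1-g(v)\le16(1-v)^2$, we obtain $|X-x_1|\le C$. By (3.1) and (3.2), $\|u-A\|_2\le C$. Hence $\|n\|_2\le C$.

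By (3.5), $v\ge\frac12$ somewhere within a bounded distance of $x_1$. Since $h_x$ is bounded in $L^2+L^\infty$, it follows that $|h(x_1)|\le C$. Integrating

$$h_x+1=z+v,\qquad M_x+1=(A-u)+e^{-M}$$

from $x_1$ gives (3.4).

Finally, $X'=s\int uk(v)\,dx$, where $k(v)=vg'(v)$. This is bounded, because $\{\frac14\le v\le\frac34\}$ has bounded measure by (3.5). By (2.2), $\int uk(e^{-M})\,dx=\int ue^{-M}dx=1$. So (3.1) gives

$$|X'-s|\le C\int u|v-e^{-M}|\,dx\le C(\mathcal D+\sqrt{\mathcal D}).$$

Together with the boundedness of $X'$, this proves the lemma. ∎

Thus $X'-s\in L^2(1,\infty)$, and $X-st=o(\sqrt t)$. By (3.4), $v(x,t)\to0$ for every fixed $x$.

## 4. Convergence to the front

**Step 1: $\int vz^2\,dx\to0$.** Let $t>T$. From $z_t=sG$, $h_t=su$ and the Cauchy–Schwarz inequality, for a.e. $x$,

$$|z(t)-z(T)|^2\le s\,\big(h(t)-h(T)\big)\int_T^t\frac{G^2}u\,d\tau .$$

Moreover $v(t)(h(t)-h(T))\le v(T)\le C$. Therefore

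$$\int v(t)z(t)^2dx\le2\int v(t)z(T)^2dx+C\int_T^\infty\mathcal D\,d\tau .$$

Let $t\to\infty$, using dominated convergence, and then let $T\to\infty$.

**Step 2: convergence of $v$.** The definition of $z$ says that $v_x=v(1-v)-vz$. Choose $y$ with $v(y)=\frac12$, and put $r=v-V(\cdot-y)$. Then

$$r_x=\big(1-2V(\cdot-y)-r\big)r-vz,\qquad r(y)=0 .$$

As long as $|r|\le\frac14$ between $y$ and $x$, variation of constants gives

$$|r(x)|\le4\Big|\int_y^xe^{-|x-x'|/2}\,|vz|(x')\,dx'\Big| .$$

Suppose $\|vz\|_2$ is small. By continuity the estimate then holds for all $x$, and $\|r\|_{H^1}\le C\|vz\|_2$. The integrand in (3.3) is supported in $|x-y|\le2$, so $|X-y|\le C\|vz\|_{L^2(y-2,y+2)}$. Consequently

$$\|v-V\|_{H^1}\le C\|vz\|_2,\qquad |b(X(t),t)|\le C\|z\|_{L^2(|\xi|<3)} . \tag{4.1}$$

By Step 1, $\|v-V\|_{H^1}\to0$.

We also have

$$b_x=z+(v-V),\qquad n=(u-A)+(v-e^{-M})-(v-V). \tag{4.2}$$

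Since $\|vz\|_2\le C\sqrt{\mathcal E}$, Theorem 1(c) follows from (3.1), (4.1) and (4.2). For arbitrary admissible data and large $t$, the same formulas and (3.2) give

$$\|n\|_2^2+\|b_x\|_2^2\le C\mathcal E(t). \tag{4.3}$$

**Step 3: convergence of $u$.** The definition of $G$ gives

$$n_x+Vn=f,\qquad f:=G-u(v-V). \tag{4.4}$$

Multiply by $n$ and integrate from $-\infty$ to $x$. For a.e. $t\ge1$,

$$\|n\|_\infty^2\le2\|n\|_2\|f\|_2\le C\big(\sqrt{\mathcal D}+\|v-V\|_2\big).$$

Thus $\int_t^{t+1}\|n\|_\infty^2\,d\tau\to0$. Uniform continuity gives $\|n(t)\|_\infty\to0$. It follows that $X'=s\int uk(v)\to s\int Uk(V)=s$.

**Step 4: convergence of $h_x$ for $H^1$ data.** The quantity $S=q_x+q^2/2-su$ satisfies

$$S_t=-suq_x=-su\,\big(S-q^2/2+su\big).$$

Let $Q=\sup_{1\le\tau\le t}\|q(\tau)\|_\infty$. Since $u\ge0$, this ordinary differential equation gives

$$|q_x(x,\tau)|\le|q_x(x,1)|+C(1+Q^2)\qquad(1\le\tau\le t).$$

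Averaging over intervals of length $L\le1$ yields $Q\le CL^{-1/2}+CL(1+Q^2)$. Taking $L=(1+Q)^{-4/3}$ shows that $Q\le C$. Hence the functions $z(\cdot,t)$, $t\ge1$, are uniformly bounded and equicontinuous.

Take any $t_j\to\infty$ and $x_j\in\mathbb R$. Along a subsequence, $z(x_j+\cdot,t_j)$ converges locally uniformly to some $z_\infty\in L^2$, and one of two cases occurs.

- If $x_j-X(t_j)$ is bounded below, Steps 1 and 2 give $z_\infty=0$.
- If $x_j-X(t_j)\to-\infty$, translate the solution by $(x_j,t_j)$. In $L^2_{\rm loc}(\mathbb R\times[0,1])$ we have $u\to1$ and $G\to0$, and hence $z\to z_\infty$ by (2.4). Passing to the limit in $u_t=(G+u(z-s))_x$ gives $z_\infty'=0$. Again $z_\infty=0$.

So $\|z\|_\infty\to0$, and (4.2) completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

Assume that the data are localized. Throughout, $t\ge T_0$ with $T_0$ large, and the positive constants $c,C$ may depend on the solution. Write $\|\cdot\|_-$ for the $L^2$ norm on $\{\xi<0\}$, and put

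$$d=X-st-x_0 .$$

### Step 1. The dissipation controls the region near the front

Define

$$\rho^2=\mathcal D+\int uv^{1/4}z^2\,dx+e^{-st/2}.$$

By (2.4), $(v^{1/4}z^2)_t\le-\frac s8uv^{1/4}z^2+CG^2/u$. Therefore

$$\int_t^\infty\rho^2\,d\tau\le C\big(\mathcal E(t)+e^{-st/2}\big). \tag{5.1}$$

We claim that

$$\begin{gathered}
|d'|+\|v-V\|_-+\|n_x\|_-+\|b_x\|_{L^2(-1<\xi<0)}\le C\rho,\\
|b|+|\varphi|+|n|\le C\rho\,e^{|\xi|/4}\qquad(\xi\le0).
\end{gathered} \tag{5.2}$$

The bound on $d'$ is in Lemma 3. By Theorem 1 and (3.4), we have $u\ge c$ and $v\ge ce^{-2|\xi|}$ on $\xi\le3$. Hence $\int_{\xi<3}e^{-|\xi|/2}z^2\le C\rho^2$. By (4.1), $|b|\le C\rho$ at $\xi=0$.

For $\xi\le0$, (3.4) gives $|v-V|\le Ce^{-|\xi|/2}|b|$. Gronwall's inequality in $b_x=z+v-V$ then yields

$$|b|\le C\Big(\rho+\int_x^X|z|\Big)\le C\rho\, e^{|\xi|/4}.$$

The bounds on $v-V$ and $b_x$ follow, as does $\|f\|_-\le C\rho$.

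On $I=\{-1<\xi<0\}$ we have $\Phi(v|e^{-M})\ge c(\varphi-b)^2$, so $\|\varphi\|_{L^2(I)}\le C\rho$. Since $\varphi_x=-n$, equation (4.4) reads $\varphi_{xx}=-V\varphi_x-f$. Interpolation gives $\|\varphi\|_{H^2(I)}\le C\rho$. Integrating (4.4) to the left now gives $|n|\le C\rho(1+|\xi|^{1/2})$. The remaining bounds in (5.2) follow.

### Step 2. Two exponential identities

Put $\alpha_\pm=1+\lambda_\pm$. Then

$$\lambda_\pm^2=s\alpha_\pm,\qquad \lambda_++\lambda_-=s,\qquad \alpha_+\alpha_-=1,\qquad -1<\lambda_-<0<s<\lambda_+ .$$

The excess mass that leaves the front is measured by $\sigma_\infty=\mu_2+\lambda_-\mu_1-\alpha_-x_0$. Choose $\omega$ with

$$\omega'\in C_c^\infty,\qquad \omega(-\infty)=\sigma_\infty,\qquad \omega(+\infty)=0,\qquad \omega'(y)\big(\omega'(y)+2y\big)\le0 .$$

A monotone step works if it is placed far to the right when $\sigma_\infty>0$, and far to the left when $\sigma_\infty<0$. Set

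$$\sigma_+=0,\qquad \sigma_-=\omega\big((x-\lambda_-t)/\sqrt t\big),\qquad Z_\pm=b+\lambda_\pm\varphi+\alpha_\pm d-\sigma_\pm .$$

We drop the subscript $\pm$ in formulas valid for both signs. By construction,

$$\sigma_t+\lambda\sigma_x\ge\tfrac14\sigma_x^2,\qquad \int(\sigma_t+\lambda\sigma_x)\,dx\le Ct^{-1/2}. \tag{5.3}$$

The time derivatives of $h-H(x-st)$ and $M-H(x-st)$ lie in $L^2_{\rm loc}([0,\infty);L^2)$. So the constants $\mu_1,\mu_2$ are preserved. By the choice of $x_0$ and $\sigma_\infty$, both $Z_\pm$ lie in $H^1$ on left half-lines, locally uniformly in time. This justifies the integrations by parts below.

From (1.2), with time derivatives taken at fixed $x$,

$$b_t=sn-d'U,\qquad \varphi_t=-n_x-ub_x+(s-V)n-d'U .$$

Using $\lambda^2=s\alpha$ and $Z_x=b_x-\lambda n-\sigma_x$, we obtain

$$Z_t+\lambda uZ_x=-\lambda n_x-\lambda^2n^2-\lambda n\sigma_x-(\sigma_t+\lambda\sigma_x)+Vp, \tag{5.4}$$

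where $p=\lambda(\lambda-1)n+\alpha d'+\lambda\sigma_x$.

Let $\Theta(Z)=e^Z-1-Z$. Multiplying (5.4) by $e^Z-1$ gives

$$\begin{aligned}
\Theta(Z)_t&+\lambda U\,\Theta(Z)_x+\big(\lambda n(e^Z-1)\big)_x\\
={}&\lambda nb_x-e^Z\big(\lambda^2n^2+\lambda n\sigma_x+\sigma_t+\lambda\sigma_x\big)\\
&+(\sigma_t+\lambda\sigma_x)+Vp\,(e^Z-1).
\end{aligned} \tag{5.5}$$

By (5.3), the expression multiplying $-e^Z$ is at least $(\lambda n+\sigma_x/2)^2$. The terms $\lambda nb_x$ cancel when we add the two identities with the positive weights

$$a_+=-\lambda_-,\qquad a_-=\lambda_+ .$$

### Step 3. A first estimate

Let $\psi=\psi(\xi)\in[0,1]$ be smooth, equal to $1$ for $\xi\le-1$ and to $0$ for $\xi\ge0$. Put

$$\mathcal L=\sum_\pm a_\pm\int\psi\,\Theta(Z_\pm)\,dx .$$

By (5.3) and (5.5),

$$\mathcal L'+c\int\psi e^{Z_+}n^2\,dx\le\sum_\pm a_\pm\int I_\pm\,dx+Ct^{-1/2},$$

where

$$I_\pm=\big(\lambda(\psi U)'-X'\psi'\big)\Theta(Z)+(\lambda\psi'n+\psi Vp)(e^Z-1).$$

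The functions $(\psi U)'$, $\psi'$ and $\psi V$ are supported in $\xi\le0$ and are $O(e^{-|\xi|})$.

Write $Z=\alpha d+\eta$. For large $t$, $\sigma$ vanishes on $\xi\ge-st$. So (3.4) and (5.2) give, for $\xi\le0$,

$$|\eta|+|p|\le C\rho\, e^{|\xi|/4},\qquad |\eta|\le C(1+|\xi|^{1/2}).$$

In particular $e^{|\eta|}\le Ce^{|\xi|/4}$. Taylor's formula gives

$$|e^Z-1|\le|e^{\alpha d}-1|+C\rho\, e^{\alpha d}e^{|\xi|/2},$$

$$|\Theta(Z)-\Theta(\alpha d)|\le C\big(\rho|e^{\alpha d}-1|+\rho^2e^{\alpha d}\big)e^{3|\xi|/4}.$$

Since $\int(\lambda(\psi U)'-X'\psi')\,dx=s-\lambda+d'$, it follows that

$$\sum_\pm a_\pm\int I_\pm\le-\Psi(d)+C\rho\sum_\pm\big(|e^{\alpha_\pm d}-1|+\Theta(\alpha_\pm d)\big)+C\rho^2\sum_\pm e^{\alpha_\pm d},$$

where

$$\Psi(d)=\sum_\pm a_\pm(\lambda_\pm-s)\Theta(\alpha_\pm d)=s\int_0^d\big(e^{\alpha_+r}-e^{\alpha_-r}\big)dr .$$

The function $\Psi$ is comparable to $1$ for $d\le-1$, to $d^2$ for $|d|\le1$, and to $e^{\alpha_+d}$ for $d\ge1$. Put $P(d)=1+d^2+e^{\alpha_+d}$. Then $|d|$, $|e^{\alpha d}-1|$ and $\Theta(\alpha d)$ are all at most $C\sqrt{\Psi P}$. Hence

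$$\sum_\pm a_\pm\int I_\pm\,dx\le-\tfrac12\Psi(d)+C\rho^2P(d). \tag{5.6}$$

Next, $P(d)\le C(1+\mathcal L)$. For large positive $d$, this follows from $Z_+\ge\alpha_+d-C$ on $-2\le\xi\le-1$. For large negative $d$, it follows from $Z_+\le\alpha_+d/2$ on $-|d|\le\xi\le-1$.

Since $\rho^2$ is integrable, Gronwall's inequality gives

$$\mathcal L(T)+\int_{T_0}^T\Big[\Psi(d)+\rho|d|+\int\psi e^{Z_+}n^2dx\Big]dt\le C\sqrt T . \tag{5.7}$$

For the middle term we used $\rho|d|\le\Psi+C\rho^2P$.

### Step 4. Decay of $\mathcal E$

*Ahead of the front.* We may assume $\kappa\le\frac14$. Since $q$ is bounded, truncating the weight shows that $\int e^{\kappa\xi}u\,dx$ stays finite, and

$$\frac d{dt}\int e^{\kappa\xi}u\,dx=\kappa\int e^{\kappa\xi}u\,(\kappa-q-X')\,dx .$$

By Theorem 1, $q+X'\ge\frac12$ when $t$ and $\xi$ are large. The right side is therefore at most $C-\frac\kappa4\int e^{\kappa\xi}u$. So $\int e^{\kappa\xi}u\le C$, and $M\le Ce^{-\kappa\xi}$.

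Let $\xi^+=\max(\xi,0)$. Using $z_t=sG$ and the boundedness of $z$,

$$\frac d{dt}\int\xi^+z^2+X'\int_{\xi>0}z^2=2s\int\xi^+zG\le C\Big(\int(\xi^+)^2u\Big)^{1/2}\sqrt{\mathcal D}\le C\sqrt{\mathcal D}.$$

The same estimate with a truncated weight shows that $\int\xi^+z^2$ is finite at $T_0$. Thus $\int_{T_0}^T\int_{\xi>0}z^2\le C\sqrt T$.

Integrating $(u-A)_x=G-u(v-e^{-M})$ from $+\infty$ gives $|u-A|\le C\sqrt{M\mathcal D}$. On $\xi>0$ we have $A\ge cM$, and so

$$\Phi(u|A)\le C|u-A|^{3/2}A^{-1/2}\le C\mathcal D^{3/4}M^{1/4}.$$

Hence $\int_{\xi>0}\Phi(u|A)\le C\mathcal D^{3/4}$.

Finally, $h$ and $M$ are bounded on $\xi>0$, and

$$(h-M)_x=z+(u-A)+(e^{-h}-e^{-M}).$$

Multiply by $h-M$ and integrate over $\xi>0$. The last term contributes at most $-c\int(h-M)^2$, and the boundary value of $h-M$ is $O(\rho)$ by (5.2). Therefore

$$\int_{\xi>0}\Phi(v|e^{-M})\le C\int_{\xi>0}(h-M)^2\le C\rho^2+C\int_{\xi>0}\big(z^2+\Phi(u|A)\big).$$

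So the part of $\mathcal E$ on $\xi>0$ has time integral at most $C\sqrt T$.

*Behind the front.* On $\xi<0$ we have $u,A\ge c$. By (4.2) and (5.2), this part of $\mathcal E$ is at most $C(\|n\|_-^2+\|b_x\|_-^2+\rho^2)$. Hence

$$\int_{T_0}^T\mathcal E\,dt\le C\sqrt T+C\int_{T_0}^T\big(\|n\|_-^2+\|b_x\|_-^2\big)dt. \tag{5.8}$$

To estimate $b_x$, note from (5.4) that

$$\partial_tZ_+=-\lambda_+ub_x+O(|n_x|+|n|+V|d'|),\qquad b_{xt}=sn_x-d'U' .$$

Integrate the term $s\psi Z_+n_x$ by parts and use (5.2). This gives

$$\frac d{dt}\int\psi Z_+b_x\,dx\le-c\|b_x\|_-^2+C\big(\|n\|_-^2+\rho^2+\rho|d|\big).$$

Now $b_x$ is bounded in $L^2\cap L^\infty$, and $|Z|\le C(\Theta(Z)+\sqrt{\Theta(Z)})$. So the differentiated integral is $O(1+\mathcal L)$. By (5.7),

$$\int_{T_0}^T\|b_x\|_-^2\,dt\le C\sqrt T+C\int_{T_0}^T\|n\|_-^2\,dt. \tag{5.9}$$

To estimate $n$, let $K\ge2$. By (5.7), the set $\{\xi\le-1,\ Z_+\le-K\}$ has measure at most $C\sqrt t/K$. By (5.2),

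$$\|n\|_{L^\infty(\xi<0)}^2\le2\|n\|_-\|n_x\|_-\le C\rho\|n\|_- . \tag{5.10}$$

Treating that set separately and using Young's inequality, we get

$$\|n\|_-^2\le2e^K\int\psi e^{Z_+}n^2\,dx+C(1+t/K^2)\rho^2,$$

with $C$ independent of $K$. By (5.1), $\int_{T_0}^Tt\rho^2\le C+C\int_{T_0}^T\mathcal E$. Combining this with (5.7)–(5.9),

$$\int_{T_0}^T\mathcal E\,dt\le Ce^K\sqrt T+\frac C{K^2}\int_{T_0}^T\mathcal E\,dt .$$

Fix $K$ large and absorb the last term. Since $\mathcal E$ is nonincreasing, (4.3) and (5.1) yield

$$\mathcal E(t)+\|n\|_2^2+\|b_x\|_2^2+\int_t^\infty\rho^2\,d\tau\le Ct^{-1/2}. \tag{5.11}$$

This is the first estimate of Theorem 2.

### Step 5. Convergence of the phase

By (5.11), $\|Z_x\|_2\le Ct^{-1/4}$. So $Z$ has bounded oscillation on intervals of length $\sqrt t$. Since $\mathcal L\le C\sqrt t$, it follows that $|Z|\le C$ on $\xi\le0$. Consequently

$$|d|\le C,\qquad \Psi(d)\ge cd^2,\qquad \Theta(Z)\ge cZ^2\ \ (\xi\le0),\qquad \|Z\|_-\le Ct^{1/4}.$$

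We now remove the zone of the outgoing wave from $\mathcal L$. Let $y=(x-\lambda_-t)/t^{3/4}$ and $m_+(y)=1+(1+e^y)^{-1}$. Choose a smooth $m_-(y)\ge0$ with $ym_-'\ge0$ and

$$m_-=2\ \text{ for }y\le-2,\qquad m_-=0\ \text{ for }|y|\le1,\qquad m_-=1\ \text{ for }y\ge2 .$$

Then $|m_+-m_-|\le C|m_+'|$. For large $t$, the derivatives of $\sigma_-$ vanish on the support of $m_-$. Put

$$\mathcal L_1=\sum_\pm a_\pm\int\psi m_\pm\Theta(Z_\pm)\,dx,\qquad B^2=\int\psi|m_+'|Z_+^2\,dx .$$

By (5.5), $\mathcal L_1'$ is the sum of four groups of terms.

**(i) The terms $a_\pm\int m_\pm I_\pm$.** The integrals $\int|m_\pm-1|e^{-|\xi|}dx$ decay faster than any power of $t$. By (5.6), this group is at most $-cd^2+C\rho^2+Ct^{-1}$.

**(ii) The terms $a\lambda\int\psi m_xn(e^Z-1)$.** They are bounded by $Ct^{-3/4}\|n\|_2\|Z\|_-\le Ct^{-3/4}$.

**(iii) The terms $a\int\psi(m_t+\lambda Um_x)\Theta(Z)$.** Here

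$$m_t+\lambda Um_x=m'(y)\Big[\frac{\lambda U-\lambda_-}{t^{3/4}}-\frac{3y}{4t}\Big].$$

The region $y>t^{1/8}$ contributes $O(t^{-1})$, because $m_\pm'$ decay exponentially. On $y\le t^{1/8}$, $1-U$ is exponentially small in $t$.

For the minus sign, $ym_-'\ge0$ therefore makes the contribution at most $Ct^{-1}$. For the plus sign, the bracket is at least $ct^{-3/4}$ on $y\le t^{1/8}$, and $m_+'<0$. So this group is at most $-ct^{-3/4}B^2+Ct^{-1}$.

**(iv) The terms $a\int\psi m(\lambda nb_x-\lambda^2n^2e^Z)$.** If both weights were $m_-$, their sum would be nonpositive. It is therefore at most

$$a_+\int\psi\,(m_+-m_-)\big[\lambda_+n\,\partial_xZ_+-\lambda_+^2n^2(e^{Z_+}-1)\big]dx .$$

Integrate the first term by parts. By (5.2), (5.10) and (5.11), the result is at most

$$CB\big(\|n_x\|_-+\|n^2\|_-\big)+Ct^{-3/4}\le CB\,(\rho+t^{-3/4})+Ct^{-3/4}.$$

Adding the four groups and applying Young's inequality gives

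$$\mathcal L_1'+cd^2\le Ct^{3/4}\rho^2+Ct^{-3/4}.$$

Integrate, using (5.11) on dyadic intervals and $\mathcal L_1\ge0$. We obtain $\int_{T_0}^Td^2\,dt\le CT^{1/4}$. Also $\int_T^\infty|d'|^2dt\le CT^{-1/2}$, by (5.2) and (5.11). Hence

$$\sup_{[T,2T]}d^2\le\frac1T\int_T^{2T}d^2\,dt+2\|d\|_{L^2(T,2T)}\|d'\|_{L^2(T,2T)}\le CT^{-1/8}.$$

This proves $X(t)=st+x_0+O(t^{-1/16})$. The last assertion of Theorem 2 follows from this, (5.11) and Theorem 1(b). ∎

## References

1. K. Choi, M.-J. Kang, Y.-S. Kwon, A. Vasseur, *Contraction for large perturbations of traveling waves in a hyperbolic-parabolic system arising from a chemotaxis model*, Math. Models Methods Appl. Sci. 30 (2020); arXiv:1904.12169.
2. K. Choi, M.-J. Kang, A. Vasseur, *Global well-posedness of large perturbations of traveling waves in a hyperbolic-parabolic system arising from a chemotaxis model*, J. Math. Pures Appl. 142 (2020); arXiv:1910.10425.
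3. H. Freistühler, D. Serre, *$L^1$ stability of shock waves in scalar viscous conservation laws*, Comm. Pure Appl. Math. 51 (1998).
4. J. Goodman, *Nonlinear asymptotic stability of viscous shock profiles for conservation laws*, Arch. Rational Mech. Anal. 95 (1986).
5. D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Math. 840, Springer, 1981.
6. H.-Y. Jin, J. Li, Z.-A. Wang, *Asymptotic stability of traveling waves of a chemotaxis model with singular sensitivity*, J. Differential Equations 255 (2013), 193–219.
7. S. Kawashima, *Systems of a hyperbolic-parabolic composite type, with applications to the equations of magnetohydrodynamics*, thesis, Kyoto University, 1983.
8. E. F. Keller, L. A. Segel, *Traveling bands of chemotactic bacteria: a theoretical analysis*, J. Theoret. Biol. 30 (1971), 235–248.
9. S. Liu, J. Li, *Asymptotic stability of strong rarefaction waves to a parabolic-hyperbolic system arising from chemotaxis*, arXiv:2606.01559.
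10. J. Li, T. Li, Z.-A. Wang, *Stability of traveling waves of the Keller–Segel system with logarithmic sensitivity*, Math. Models Methods Appl. Sci. 24 (2014), 2819–2849.
11. T. Li, Z.-A. Wang, *Nonlinear stability of traveling waves to a hyperbolic-parabolic system modeling chemotaxis*, SIAM J. Appl. Math. 70 (2009), 1522–1541.
12. T.-P. Liu, *Nonlinear stability of shock waves for viscous conservation laws*, Mem. Amer. Math. Soc. 56 (1985), no. 328.
13. M. Meyries, *Local well-posedness and instability of travelling waves in a chemotaxis model*, arXiv:1202.3880.
14. H. Peng, Z.-A. Wang, *Nonlinear stability of strong traveling waves for the singular Keller–Segel system with large perturbations*, J. Differential Equations 265 (2018), 2577–2613.
15. L. Zhang, H. Zhao, *Stability of viscous shock waves of the compressible Navier–Stokes system with large initial perturbations*, arXiv:2611.29329.
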